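\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\bmu}{\overline{\mu}}
\newcommand{\ob}[1]{\overline{\beta_{#1}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{defi}{Definition}[section]
\newtheorem{example}[defi]{Example}
\newtheorem{theorem}[defi]{Theorem}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{coro}[defi]{Corollary}
\newenvironment{proof}[1][Proof]{\par\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\par\medskip}

\begin{document}
\title{The Milnor formula for isolated hypersurface singularities in positive characteristic
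\footnotetext{2020 {\it Mathematics Subject Classification:\/} Primary 14B05; Secondary 14G17, 32S40.\\
Key words and phrases: Milnor number, wild vanishing cycles, embedded resolution, monodromy, polar curve.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent In characteristic $p>0$ the Milnor number $\mu(f)$ of an isolated hypersurface singularity may exceed the number $\bmu(f)$ of its vanishing cycles, which for a plane branch is the degree of the conductor. We characterize the equality $\mu(f)=\bmu(f)$, for every $p$ and in any number of variables, when $f$ has an embedded resolution or an equisingular lifting to characteristic zero. This covers all curves and surfaces. Given such a lifting, equality holds exactly when no eigenvalue of the complex monodromy has order divisible by $p$. Each eigenvalue of such an order gives a sharp lower bound for the difference.
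\end{abstract}

\section*{Introduction}

\noindent Fix an algebraically closed field $\bK$ of characteristic $p>0$ and variables $x=(x_1,\ldots,x_n)$, and write $\partial_i=\partial/\partial x_i$. We call $f\in\bK[[x]]$ an {\em isolated singularity} if $\ord f\geq 2$ and the ideal $(f,\partial_1f,\ldots,\partial_nf)$ has finite colength. The Milnor number $\mu(f)$ is the colength of $(\partial_1f,\ldots,\partial_nf)$; it may be infinite. Let $\bmu(f)$ be the dimension of the space of vanishing cycles of a smoothing of $f=0$ (see Section \ref{vanishing}). For a plane curve with $r$ branches and double point number $\delta$ one has $\bmu(f)=2\delta-r+1$. For a branch this is the degree $c(f)$ of the conductor. By a theorem of Deligne \cite[XVI]{SGA7} (see also \cite{MW}) we have $\mu(f)\geq\bmu(f)$, and the {\em Milnor formula} $\mu(f)=\bmu(f)$ expresses the absence of wild vanishing cycles. Greuel and Nguyen \cite{GN} asked for a characterization of the singularities that satisfy it.

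\medskip

\noindent Garc\'{\i}a Barroso and P\l oski \cite{GP1} proved that a plane branch with $\ord f<p$ satisfies the formula exactly when $p$ divides no minimal generator of its semigroup. They conjectured that the bound on the order is superfluous, and weakened it in \cite{GP2}. Hefez, Rodrigues and Salom\~ao \cite{HRS} showed that the condition is sufficient for every $p$. Artal Bartolo and Cassou-Nogu\`es \cite{AC} extended the conjecture to reduced plane curves and proved it for non-degenerate ones. Closely related is T.~Saito's tameness criterion for curves over a discrete valuation ring \cite{Saito}, reproved by Nicaise \cite{Nicaise} with a tame version of A'Campo's formula.

\medskip

\noindent All these criteria concern curves. In this note we extend the theorem of \cite{GP1} to hypersurfaces of any dimension and to all $p$. The semigroup is replaced by the numerical data of an embedded resolution (Theorem \ref{main}) or by the monodromy of an equisingular lifting (Theorem \ref{deformation}). For $n\leq 3$ a resolution always exists, so the answer is complete. For $n\geq 4$ the existence of a resolution, or of an equisingular lifting, is a hypothesis. We also give a criterion that needs neither, under a bound on $p$ which for $n=2$ is the one in \cite{GP1} (Theorem \ref{polar}).

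\section{Main results}

\noindent We write $N'$ for the largest divisor of $N$ prime to $p$, and $\chi$ for the $\ell$-adic Euler characteristic with compact supports. In this section $n\geq 2$.

\medskip

\noindent An {\em embedded resolution} of $f$ is a blow-up $\pi\colon Y\to\Spec\bK[[x]]$ of an ideal of finite colength such that $Y$ is regular and the divisor of $f\circ\pi$ has strict normal crossings. It exists if $n\leq 3$ (see \cite{CJS}). Let $E_i$ be the components of $\pi^{-1}(0)$ and let $N_i$ be the order of $f\circ\pi$ along $E_i$. Let $E_i^\circ$ be the part of $E_i$ lying neither on another $E_j$ nor on the strict transform of $f=0$.

\begin{theorem}[Main result]
\label{main}
Let $f\in\bK[[x]]$ be an isolated singularity with an embedded resolution. Then
\begin{equation}
\label{acampo}
\bmu(f)=(-1)^{n-1}\Big(\sum_iN_i\,\chi(E_i^\circ)-1\Big),
\end{equation}
and the conditions below are equivalent:
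\begin{enumerate}
\item $\sum_i(N_i-N_i')\,\chi(E_i^\circ)=0$,
\item $\mu(f)=\bmu(f)$.
\end{enumerate}
\end{theorem}

\noindent Only the $E_i$ with $p\mid N_i$ enter condition 1. We do not assume that $\mu(f)$ is finite.

\medskip

\noindent The next theorem uses no resolution. Let $R$ be a complete discrete valuation ring with residue field $\bK$, and let $\bL$ be an algebraic closure of its field of fractions. A {\em deformation} of $f$ is a series $F\in(x)^2R[[x]]$ with reduction $f$. It is a {\em lifting} if $\ch\bL=0$. We write $f_\eta$ for $F$ regarded in $\bL[[x]]$. This is again an isolated singularity, since $R[[x]]/(F,\partial_1F,\ldots,\partial_nF)$ is a finite $R$-module. We say that $F$ is {\em equisingular} if $\bmu(f_\eta)=\bmu(f)$.

For a lifting we have $\bmu(f_\eta)=\mu(f_\eta)$, and we denote by $M$ the monodromy operator on the vanishing cycles of $f_\eta$. Its Jordan form is that of the classical monodromy of the singularity obtained by embedding the coefficients of a high jet of $f_\eta$ in $\bC$ (see \cite[XIV]{SGA7}). In particular $M$ is conjugate to a rational matrix.

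\begin{theorem}
\label{deformation}
Let $F$ be a deformation of an isolated singularity $f$. Then $\bmu(f_\eta)\leq\bmu(f)$. Moreover:
\begin{enumerate}
\item[(i)] If $F$ is an equisingular lifting, then $\mu(f)=\bmu(f)$ if and only if no eigenvalue of $M$ has order divisible by $p$.
\item[(ii)] If $F$ is equisingular and $\ch\bL=p$, then $\mu(f)=\bmu(f)$ if and only if $\mu(f_\eta)=\bmu(f_\eta)$.
\item[(iii)] If $F$ is any lifting and $\lambda$ is a root of unity of order divisible by $p$, then
\[\mu(f)\geq\mu(f_\eta)+\dim\ker(M-\lambda).\]
\end{enumerate}
\end{theorem}

\begin{theorem}
\label{polar}
Let $f$ be an isolated singularity and $f_0=f|_{x_n=0}$. Assume that $p>\mu(f_0)+1$. Then $\mu(f)=\bmu(f)$ if and only if $p$ divides none of the intersection numbers of $f$ with the reduced branches of the polar curve $\partial_1f=\cdots=\partial_{n-1}f=0$.
\end{theorem}

\noindent If $n=2$ and the line $x_2=0$ is transversal, the assumption reads $p>\ord f$. For plane branches Theorem \ref{main} becomes the statement conjectured in \cite{GP1}. One implication is the theorem of \cite{HRS}, and the equivalence can be viewed as an instance of Saito's criterion.

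\begin{coro}
\label{branch}
Let $f$ be a singular plane branch whose semigroup has minimal generators $\ob{0}<\cdots<\ob{g}$. Then $\mu(f)=c(f)$ if and only if $p\nmid\ob{0}\cdots\ob{g}$.
\end{coro}

\noindent A series is {\em convenient} if it contains a power of each variable. It is {\em weakly non-degenerate} if, for each compact face $\Delta$ of its Newton polyhedron, the face polynomial $f_\Delta$ and its partial derivatives have no common zero in $(\bK^*)^n$. Let $\nu(f)$ and $V_f(T)$ be the Milnor number and the characteristic polynomial of the monodromy of a non-degenerate complex singularity with the same polyhedron. Both are given by explicit formulas in terms of the polyhedron \cite{Kouchnirenko,Varchenko}.

\begin{coro}
\label{newton}
A convenient, weakly non-degenerate isolated singularity $f$ satisfies Kouchnirenko's formula $\mu(f)=\nu(f)$ if and only if no root of $V_f(T)$ has order divisible by $p$.
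\end{coro}

\noindent The proofs are given in Section \ref{proofs}.

\begin{example}
Let $n=3$ and $f=f_d+f_{d+1}+\cdots$. Suppose that the only singularities of the projective curve $f_d=0$ are $\delta\geq 1$ nodes, none of them on $f_{d+1}=0$. Blowing up the origin gives a divisor with $(N,\chi(E^\circ))=(d,d^2-3d+3-\delta)$. At a node the total transform has equation $w^d(w-uv)=0$. Blowing up this point and then a line adds the pairs $(d+1,1)$ and $(2d+2,0)$. Hence $\bmu(f)=(d-1)^3+\delta$. The Milnor formula holds exactly when $p\nmid d(d+1)$, or when $d=p\leq 3$ and the curve consists of $d$ lines.
\end{example}

\begin{example}
Let $p$ be odd, $p\mid d$, and $f=x_1^{d-1}x_2+x_1x_2^{d-1}+x_1^{d+1}+x_3^2+\cdots+x_n^2$. From $\partial_2f=x_1(x_1^{d-2}-x_2^{d-2})$ and $x_1\partial_1f+x_2\partial_2f=x_1^{d+1}$ we get $\mu(f)=(d-1)^2+d-2$. The lifting given by the same expression has $\mu(f_\eta)=(d-1)^2$. Its monodromy is semisimple, and $(-1)^ne^{2\pi i/d}$ is an eigenvalue of multiplicity $d-2$. So the bound in Theorem \ref{deformation}(iii) is attained for every $n$, with arbitrarily large eigenspaces.
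\end{example}

\section{The number of vanishing cycles}
\label{vanishing}

\noindent Choose a prime $\ell\neq p$ which is a primitive root modulo $p$, and put $\Lambda=\overline{\bQ}_\ell$. The results of this section and the next also hold over algebraically closed fields of characteristic zero, with $N'=N$ and trivial wild inertia. We may therefore apply them over $\bL$. In this section $n=1$ is allowed.

\medskip

\noindent Let $\bK\{x\}$ and $R\{x\}$ be the henselizations of $\bK[x]$ and $R[x]$ at the origin of $\bA^n_{\bK}$. A {\em family} is an element $F\in R\{x\}$ whose reduction is an isolated singularity. Put $\ft(F)=(F,\partial_1F,\ldots,\partial_nF)$. The algebra $R\{x\}/\ft(F)$ is finite over $R$. Its $\bL$-points form the set $\Sigma(F)$ of singular points of the generic fibre of $F=0$ that specialize to the origin. The family is a {\em smoothing} if $\Sigma(F)$ is empty. Two elements are {\em contact equivalent} if they agree up to a change of the coordinates $x$ and multiplication by a unit. We use the following known facts.

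\begin{itemize}
\item[(A)] The nearby cycle functor $R\Psi$ over $R$ is exact on perverse sheaves. It commutes with duality, proper direct images and extensions of $R$. For a family $F$, the vanishing cycles $R\Phi\Lambda$ of $F=0$ at the origin are concentrated in degree $n-1$; we denote this space by $\Phi[F]$. See \cite[XIII]{SGA7}, \cite[Th.\ finitude, 3.7]{SGA4}, \cite[\S4]{I1} and \cite[\S2]{I2}.

\item[(B)] If $R=\bK[[t]]$, then $\Phi[F]$ is a representation, defined over $\bQ_\ell$, of the inertia group $I$ of $\bK((t))$. Its Swan conductor $\Sw\Phi[F]\geq 0$ vanishes exactly when the wild inertia group $P$ acts trivially. For $f\in\bK\{x\}$ with $\mu(f)<\infty$ the family $f-t$ is a smoothing, and we put $\Phi(f)=\Phi[f-t]$. Deligne's formula \cite[XVI, 2.4]{SGA7} states that $\mu(f)=\dim\Phi(f)+\Sw\Phi(f)$.

\item[(C)] If $F$ is a family and $H$ is a polynomial with $F-H\in\ft(F)^3$, then $\ft(H)=\ft(F)$ and $H$ is contact equivalent to $F$. The first assertion follows from Nakayama's lemma. For the second, Tougeron's implicit function theorem \cite[\S5]{Artin} solves $(1+v)H(x+a)=F(x)$ with $v,a_1,\ldots,a_n\in\ft(F)^2$. The same holds for isolated singularities in $\bK\{x\}$ and in $\bK[[x]]$.
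\end{itemize}

\noindent For $k$ prime to $p$, let $f^{(k)}$ be the sum of $x_1^k+\cdots+x_n^k$ and the terms of $f$ of degree less than $k$. This polynomial has finitely many critical points. For large $k$ it is contact equivalent to the isolated singularity $f$, by (C). Nakayama's lemma shows that $\mu(f^{(k)})=\mu(f)$ for large $k$ if $\mu(f)<\infty$, and that $\mu(f^{(k)})\geq k-1$ otherwise.

\medskip

\noindent Let $\chi_{n,d}$ be the Euler characteristic of a smooth hypersurface of degree $d$ in $\bP^n$. It does not depend on the field, and
\begin{equation}
\label{smooth}
\chi_{0,d}=0,\qquad \chi_{n,d}-\chi_{n-1,d}=1-(1-d)^n.
\end{equation}

\begin{lemma}
\label{model}
Let $F$ be a family with reduction $f$, let $k$ be large and let $d>nk$. Let $h\in\bK[x]$ have degree at most $d$ and satisfy $h\equiv f$ modulo $(x_1^k,\ldots,x_n^k)$.
\begin{enumerate}
\item[(i)] The polynomial $h$ lifts to an $H\in R[x]$ of degree at most $d$ which is contact equivalent to $F$.
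\item[(ii)] For general $h$, the hypersurface $X\subset\bP^n$ of degree $d$ defined by $h$ is smooth outside the origin, and its sections by $x_0=0$ and by $x_0=x_n=0$ are smooth hypersurfaces.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The algebra $R\{x\}/\ft(F)$ is finite and local. So $\ft(F)$ contains a monic polynomial of $R[x_i]$ whose reduction is a power of $x_i$. For large $k$ it follows that $\ft(F)^3$ contains a monic $Q_i\in R[x_i]$ with reduction $x_i^k$. The monomials with all exponents less than $k$ form an $R$-basis of $R\{x\}/(Q_1,\ldots,Q_n)$. Hence $F$ is congruent modulo the $Q_i$ to a polynomial $F_1$ of degree less than $nk$.

The difference between $h$ and the reduction of $F_1$ has the form $\sum q_ix_i^k$ with $\deg q_i\leq d-k$. Lift each $q_i$ to $\widetilde q_i\in R[x]$ of the same degree, put $H=F_1+\sum\widetilde q_iQ_i$, and apply (C).

(ii) The forms $\sum q_ix_i^k$ of degree $d$ realize every $1$-jet at every point of $\bP^n$ other than the origin. Being singular at a given such point of an $m$-dimensional linear subspace therefore imposes $m+1$ conditions on the restriction of $h$. A dimension count finishes the proof.
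\end{proof}

\noindent We call a general $h$ as above, or its hypersurface $X$, a {\em model} of $f$.

\begin{lemma}
\label{mubar}
The dimension of $\Phi[F]$ for a smoothing $F$ depends only on the formal contact class of its reduction $f$. Denote it by $\bmu(f)$.
\begin{enumerate}
\item[(i)] If $X\subset\bP^n$ has degree $d$ and isolated singular points $y$, then
\[\chi(X)=\chi_{n,d}+(-1)^n\sum_y\bmu(X,y).\]
\item[(ii)] For every family $F$ we have $\dim\Phi[F]=\bmu(f)-\sum_{y\in\Sigma(F)}\bmu(f_\eta,y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X$ be a model of $f$, and let $X_{\bL}$ be the geometric generic fibre of the projective hypersurface defined by the polynomial $H$ of Lemma \ref{model}. The singular points of $X_{\bL}$ all specialize to the origin, so they correspond to the points of $\Sigma(F)$. The exact sequence of vanishing cycles gives
\begin{equation}
\label{jump}
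\chi(X_{\bL})-\chi(X)=(-1)^{n-1}\dim\Phi[F].
\end{equation}

Take two smoothings with formally contact equivalent reductions. By (C) and Artin approximation \cite{Artin}, the reductions are contact equivalent in $\bK\{x\}$. Units and coordinate changes lift to $R\{x\}$, so we may assume that the reductions are equal. We may then use the same $X$ for both smoothings. Since $\chi(X_{\bL})=\chi_{n,d}$ in both cases, (\ref{jump}) gives the same dimension.

To get (i), apply the exact sequence of vanishing cycles to the pencil spanned by $X$ and a smooth hypersurface. To get (ii), apply (i) to both terms on the left of (\ref{jump}).
\end{proof}

\noindent Setting $\bmu(f)=\bmu(f^{(k)})$ for large $k$ defines $\bmu$ for every isolated singularity in $\bK[[x]]$. By (i) it is independent of $\ell$. For $n=2$, (i) and the genus formula give $\bmu=2\delta-r+1$.

\begin{lemma}
\label{tame}
The number $\mu^t(f)=\dim\Phi(f)^P$ depends only on the formal contact class of $f$, and so is defined for every isolated singularity. We have $\mu(f)=\bmu(f)$ if and only if $\mu^t(f)=\bmu(f)$. In particular, the validity of the Milnor formula is a contact invariant.
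\end{lemma}

\begin{proof}
Consider the covering of $\Spec\bK\{x\}[1/f]$ obtained by extracting all roots of $f$ of order prime to $p$. The space $\Phi(f)^P$ is its reduced cohomology in degree $n-1$ (see \cite[I, 2.7]{SGA7}). A unit $u$ has a compatible system of such roots in $\bK\{x\}$, so $f$ and $uf$ define isomorphic coverings. Artin approximation then gives the first assertion.

If $\mu(f)<\infty$, the equivalence follows from (B) applied to $f^{(k)}$. If $\mu(f)=\infty$, then $\mu(f^{(k)})>\bmu(f)$ for large $k$. Hence $\mu^t(f)<\bmu(f)$ by (B), and both equalities fail.
\end{proof}

\section{The polar curve and cyclic coverings}

\noindent In this section $n\geq 2$. Put $f_0=f|_{x_n=0}$ and
\[\kappa(f)=\dim_{\bK}\bK[[x]]/(f,\partial_1f,\ldots,\partial_{n-1}f).\]
If $f$ is a polynomial with $\ord f\geq 2$ and $\kappa(f)<\infty$, then $f$ is a smoothing of $f_0$ over $R=\bK[[x_n]]$. We denote its space of vanishing cycles by $\Phi[f]$; it has dimension $\bmu(f_0)$. The next lemma is Teissier's formula \cite[Chap.~II, 1.2]{Teissier} with a correction term.

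\begin{lemma}
\label{teissier}
Under these assumptions $\kappa(f)=\bmu(f)+\bmu(f_0)+\Sw\Phi[f]$.
\end{lemma}

\begin{proof}
By (C) over $\bK[[x_n]]$, no term changes when $f$ is replaced by a model with $k\geq 3\kappa(f)$. Assume then that $f$ is a model, with hypersurface $X$ and top-degree form $f_d$.

The system $f=\partial_1f=\cdots=\partial_{n-1}f=0$ has no solution at infinity. Indeed, Euler's identity would give $x_n\partial_nf_d=0$ at such a point, and one of the two sections in Lemma \ref{model}(ii) would be singular. By B\'ezout's theorem the system defines a finite scheme of length $d(d-1)^{n-1}$. Its length at the origin is $\kappa(f)$. At any other point $y$ its length is the Milnor number of the function $x_n$ on the smooth germ $(X,y)$.

Let $Z\to\bP^1$ be the pencil of sections of $X$ by the hyperplanes containing $x_0=x_n=0$. It is smooth outside the above scheme, and $\chi(Z)=\chi(X)+\chi_{n-2,d}$. The Grothendieck--Ogg--Shafarevich formula \cite[X]{SGA5} gives
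\[\chi(Z)=2\chi_{n-1,d}+(-1)^{n-1}\sum_y(\dim\Phi_y+\Sw\Phi_y),\]
where $\Phi_y$ is the space of vanishing cycles of the pencil at $y$. By Lemma \ref{mubar}(i) and (\ref{smooth}), the sum over $y$ equals $d(d-1)^{n-1}-\bmu(f)$. By (B), the points $y\neq 0$ contribute $d(d-1)^{n-1}-\kappa(f)$. The origin contributes $\bmu(f_0)+\Sw\Phi[f]$.
\end{proof}

\begin{coro}
\label{suspension}
If $f$ is a polynomial with $\ord f\geq2$ and $\mu(f)<\infty$, then for every $m\geq 2$
\[\bmu(z^m-f)=(m-m')\,\mu(f)+(m'-1)\,\bmu(f).\]
\end{coro}

\begin{proof}
Apply Lemma \ref{teissier} to $z^m-f$, with $z$ as the last variable. Here $\kappa=m\mu(f)$, and $\Phi[z^m-f]$ is obtained from $\Phi(f)$ by the extension $t=z^m$. The purely inseparable part of this extension preserves the Swan conductor, and the tame part multiplies it by $m'$. By (B) we get
\[m\mu(f)=\bmu(z^m-f)+\bmu(f)+m'\big(\mu(f)-\bmu(f)\big),\]
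which is the stated formula.
\end{proof}

\section{Proof of the main results}
\label{proofs}

\noindent To prove Theorem \ref{main} we compare an Euler characteristic with its tame part, as is done for curves in \cite{Saito} and \cite{Nicaise}.

\medskip

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{mubar} and \ref{tame} we may replace $f$ by a contact equivalent model, with hypersurface $X\subset\bP^n$ of degree $d$. An ideal of finite colength of $\bK[[x]]$ defines a subscheme of $\bP^n$ supported at the origin. So the resolution comes from a blow-up $\pi\colon Y\to\bP^n$, where $Y$ is smooth and
\[\pi^*X=\widetilde X+\sum_iN_iE_i\]
has strict normal crossings. Let $D$ be the support of this divisor. Choose a smooth hypersurface $X'$ of degree $d$ that avoids the origin.

\medskip

\noindent{\em Claim 1:} Formula (\ref{acampo}) holds.

\medskip

\noindent Put $\gamma=c_{n-1}(T_Y(-\log D))$. Let $B$ be a component of $D$ and let $B^\circ$ be the complement in $B$ of the other components. By the residue sequence, $T_Y(-\log D)|_B$ is an extension of the logarithmic tangent bundle of $(B,B\setminus B^\circ)$ by a trivial line bundle. Therefore $\gamma\cdot B=\chi(B^\circ)$ by the logarithmic Gauss--Bonnet formula. That formula holds in every characteristic: it follows from the case without boundary \cite[VII, 4.9]{SGA5} by induction on the number of boundary components.

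Over $\bP^n\setminus\{0\}$ the total Chern class of $T_Y(-\log D)$ is $(1+\theta)^{n+1}/(1+d\theta)$, where $\theta$ is the hyperplane class. Its restriction to $X'$ is $c(T_{X'})$, so $\gamma\cdot\pi^*X'=\chi_{n,d}$. Since $\pi^*X$ and $\pi^*X'$ are linearly equivalent,
\[\chi_{n,d}=\chi(X)-1+\sum_iN_i\chi(E_i^\circ).\]
The claim now follows from Lemma \ref{mubar}(i).

\medskip

\noindent{\em Claim 2:} $\mu^t(f)=(-1)^{n-1}\big(\sum_iN_i'\chi(E_i^\circ)-1\big)$.

\medskip

\noindent Consider the pencil spanned by $X$ and $X'$ over $\bK[[t]]$, with special fibre $X$. Near the origin its equation is $uf=t$ for a unit $u$. Let $\chi^t$ be the alternating sum of the dimensions of the $P$-invariants in the cohomology of its geometric generic fibre, which is smooth. Taking $P$-invariants is exact, so the sequence of vanishing cycles and Lemma \ref{tame} give
\[\chi^t=\chi(X)+(-1)^{n-1}\mu^t(f).\]

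Nicaise's formula \cite[Section 2]{Nicaise} states that $\chi^t=\sum_BN_B'\chi(B^\circ)$ for any proper regular model whose special fibre $\sum_BN_BB$ has strict normal crossings. The pull-back of the pencil to $Y$ is such a model, with special fibre $\pi^*X$. Hence $\chi^t=\chi(X)-1+\sum_iN_i'\chi(E_i^\circ)$, which proves the claim.

\medskip

\noindent The two claims give $\bmu(f)-\mu^t(f)=(-1)^{n-1}\sum_i(N_i-N_i')\chi(E_i^\circ)$. It remains to apply Lemma \ref{tame}.
\end{proof}

\noindent For Theorem \ref{deformation} we need Beilinson's description of nearby cycles \cite{Beilinson}. It applies over $\bK$ and over $\bL$. Choose a topological generator $\sigma$ of the tame inertia group $I/P$. This amounts to a compatible system of primitive roots of unity. We choose the system in $\bL$ and reduce its prime-to-$p$ part to $\bK$.

Let $f$ be a polynomial with finitely many critical points, and let $j$ be the inclusion of $\{f\neq0\}$ in $\bA^n$. Let $\lambda\in\Lambda$ be a root of unity whose order is invertible in the ground field. On $\bA^1\setminus\{0\}$ take the tame local system on which $\sigma$ acts by a Jordan block of size $s$ with eigenvalue $\lambda^{-1}$, and let $\cL_{\lambda,s}$ be its pull-back by $f$. In the category of perverse sheaves put
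\[\cN_{\lambda,s}(f)=\ker\big(j_!\cL_{\lambda,s}[n]\to Rj_*\cL_{\lambda,s}[n]\big).\]
Then $\cN_{\lambda,s}(f)$ is the kernel of $(\sigma-\lambda)^s$ on $\psi[n-1]$, where $\psi$ is the $P$-invariant part of the nearby cycles of $f$. Indeed, the restriction of $Rj_*\cL_{\lambda,s}$ to $f=0$ is the fibre of $\sigma-1$ acting on the tensor product of $\psi$ with the Jordan block. Letting $y$ run over the singular points of $f=0$, we obtain:

\begin{itemize}
\item[(D)] If $\lambda\neq1$, then $\cN_{\lambda,s}(f)$ is the sum of the skyscraper sheaves $\ker\big((\sigma-\lambda)^s\mid\Phi(f,y)^P\big)$. If $\lambda=1$ and $s$ is large, it is an extension of this sum by $\Lambda_{\{f=0\}}[n-1]$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{deformation}]
Replace $F$ by $F^{(k)}$ with $k$ large. This preserves the contact classes of $f$ and $f_\eta$, the operator $M$, and $\mu(f)$ if it is finite. Statement (iii) is trivial when $\mu(f)=\infty$. By Lemma \ref{tame} we may thus assume that $F$ is a polynomial and that $f$ and $f_\eta$ have finitely many critical points.

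Put $b=\sum_{y\in\Sigma(F)}\bmu(f_\eta,y)$. The origin belongs to $\Sigma(F)$, so Lemma \ref{mubar}(ii) gives
\begin{equation}
\label{semi}
\dim\Phi[F]=\bmu(f)-b,\qquad \bmu(f_\eta)\leq b\leq\bmu(f).
\end{equation}

Let $m\geq2$ be invertible in $\bL$. The points of $\Sigma(z^m-F)$ are the $(y,0)$ with $y\in\Sigma(F)$. By Corollary \ref{suspension} over $\bL$, the value of $\bmu$ at such a point is $(m-1)\bmu(f_\eta,y)$. The same corollary over $\bK$ and Lemma \ref{mubar}(ii) now give
\begin{equation}
\label{cover}
\dim\Phi[z^m-F]=(m-m')\big(\mu(f)-b\big)+(m'-1)\big(\bmu(f)-b\big).
\end{equation}
Let $\rho\colon Z_m\to\bA^n_R$ be the finite covering $z^m=F$. Over $\bL$ we have
\begin{equation}
\label{split}
\rho_*\Lambda=\Lambda\oplus\bigoplus_{\lambda^m=1,\ \lambda\neq1}j_!\cL_{\lambda,1}.
\end{equation}
If $p\nmid m$, the sheaves $\cL_{\lambda,s}$ with $\lambda^m=1$ are defined over $R$, and (\ref{split}) holds over $R$.

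Let $U\subset\bA^n_{\bK}$ be an open neighbourhood of the origin containing no other critical point of $f$. The schemes $\{F=0\}$ and $Z_m$ are smooth over $R$ at all points above $U\setminus\{0\}$, even if $p\mid m$.

\medskip

\noindent{\em Claim 1:} If $F$ is equisingular, then every root of unity $\lambda$ of order prime to $p$ has the same multiplicity as an eigenvalue of $\sigma$ on $\Phi(f)^P$ and on $\Phi(f_\eta)^P$.

\medskip

\noindent By (\ref{semi}) we have $b=\bmu(f)$ and $\Phi[F]=0$, and $\Phi(f_\eta,y)=0$ for any $y\in\Sigma(F)$ other than the origin. By (\ref{cover}) we have $\Phi[z^m-F]=0$ whenever $p\nmid m$. It follows that $R\Phi(j_!\cL_{\lambda,1})=0$ on $U$: for $\lambda\neq1$ use (\ref{split}), and for $\lambda=1$ use $\Phi[F]=0$.

The sheaf $\cL_{\lambda,s}$ is a successive extension of copies of $\cL_{\lambda,1}$, and its dual is $\cL_{\lambda^{-1},s}$. Since $R\Psi$ commutes with duality, we obtain on $U$
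\[R\Psi(j_!\cL_{\lambda,s})=j_!\cL_{\lambda,s},\qquad R\Psi(Rj_*\cL_{\lambda,s})=Rj_*\cL_{\lambda,s},\]
where the right-hand sides are formed on the special fibre. A morphism $j_!\cL\to Rj_*\cL$ is determined by its restriction to $\{f\neq0\}$, so $R\Psi$ carries the canonical morphism to the canonical morphism. As $R\Psi$ is exact on perverse sheaves,
\[R\Psi\,\cN_{\lambda,s}(f_\eta)\cong\cN_{\lambda,s}(f)\quad\text{on }U.\]
Take $s$ large and compute the Euler characteristics of the stalks at the origin by (D). For $\lambda=1$ the constant sheaves contribute equally to both sides, because $\Phi[F]=0$. What remains are the two multiplicities, and the claim follows.

\medskip

\noindent The eigenvalues of $\sigma$ are roots of unity by the local monodromy theorem \cite[\S1]{I1}. In characteristic $p$ their orders are prime to $p$, since $I/P$ has no quotient of order $p$. If $\ch\bL=p$, Claim 1 therefore gives $\mu^t(f)=\mu^t(f_\eta)$, and (ii) follows from Lemma \ref{tame}. If $\ch\bL=0$, it shows that $\mu^t(f)$ is the number of eigenvalues of $M$ of order prime to $p$, counted with multiplicity. The total number of eigenvalues is $\mu(f_\eta)=\bmu(f)$, so Lemma \ref{tame} gives (i).

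\medskip

\noindent Now let $F$ be any lifting. For a root of unity $\lambda\neq1$ let $W_\lambda$ be the stalk at the origin of $R^n\Psi(j_!\cL_{\lambda,1})$.

\medskip

\noindent{\em Claim 2:} If $p$ divides the order $m$ of $\lambda$, then $\dim\ker(M-\lambda)\leq\dim W_\lambda$.

\medskip

\noindent Let $a\in U\setminus\{0\}$. By smoothness, the stalk of $R\Psi\rho_*\Lambda=\rho_*R\Psi\Lambda$ at $a$ lies in degree $0$, and its dimension is the number of points of $Z_m$ above $a$. This number is the same for $Z_m$ and $Z_{m'}$. Hence the summands of (\ref{split}) which already occur for $m'$ account for the whole stalk, and $R\Psi(j_!\cL_{\lambda,1})$ vanishes at $a$.

On $U$ the perverse sheaf $R\Psi(j_!\cL_{\lambda,1})[n]$ is therefore the skyscraper sheaf $W_\lambda$. By exactness it contains $R\Psi\,\cN_{\lambda,1}(f_\eta)$, which contains $\ker(M-\lambda)$ by (D). This proves the claim.

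\medskip

\noindent Put $w_\lambda=\mu(f)-b$ if $p$ divides the order of $\lambda$, and $w_\lambda=\bmu(f)-b$ otherwise. By (\ref{cover}) and (\ref{split}), for every $m\geq2$,
\[\sum_{\lambda^m=1,\ \lambda\neq1}(\dim W_\lambda-w_\lambda)=0.\]
By induction on $m$, the same sum taken over the primitive $m$th roots of unity is zero. So if $p\mid m$, some primitive $m$th root $\lambda$ satisfies
\[\dim\ker(M-\lambda)\leq\dim W_\lambda\leq\mu(f)-b\leq\mu(f)-\mu(f_\eta).\]
Since $M$ is conjugate to a rational matrix, $\dim\ker(M-\lambda)$ is the same for all primitive $m$th roots. This proves (iii).
\end{proof}

\noindent The next proof combines Lemma \ref{teissier} with the differentiation along polar branches used in \cite{GP1}.

\medskip

\begin{proof}[Proof of Theorem \ref{polar}]
Since $\mu(f_0)<\infty$, the polar curve is a complete intersection of dimension one. Let $\gamma_i(t)$ be primitive parametrizations of its branches, and let $e_i$ be the multiplicities of these branches. Put $m_i=\ord(x_n\circ\gamma_i)$ and $q_i=\ord(f\circ\gamma_i)$. We have $\sum e_im_i=\mu(f_0)<p$, so $\frac{d}{dt}(x_n\circ\gamma_i)$ has order $m_i-1$. Moreover
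\[\frac{d}{dt}(f\circ\gamma_i)=(\partial_nf\circ\gamma_i)\cdot\frac{d}{dt}(x_n\circ\gamma_i).\]
If $f\circ\gamma_i$ were zero, the branch would lie in the singular locus of $f=0$. Hence $\kappa(f)=\sum e_iq_i$ is finite. From $\mu(f)=\sum e_i\ord(\partial_nf\circ\gamma_i)$ we get
\begin{equation}
\label{derivative}
\mu(f)=\kappa(f)-\mu(f_0)+\sum_ie_i\Big(\ord\frac{d}{dt}(f\circ\gamma_i)-q_i+1\Big).
\end{equation}
Each term of the last sum is non-negative, possibly infinite, and is zero exactly when $p\nmid q_i$.

It remains to show that $\kappa(f)-\mu(f_0)=\bmu(f)$. For this we may replace $f$ by a high jet. The representations $\Phi[f]$ and $\Phi(f_0)$ are defined over $\bQ_\ell$ and have dimension $\bmu(f_0)\leq\mu(f_0)<p-1$. The group $P$ acts on them through a finite $p$-group. By our choice of $\ell$ the $p$th cyclotomic polynomial is irreducible over $\bQ_\ell$, so a matrix of order $p$ over $\bQ_\ell$ has size at least $p-1$. Thus $P$ acts trivially on both spaces. Then $\bmu(f_0)=\mu(f_0)$ by (B), and Lemma \ref{teissier} gives the required equality.
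\end{proof}

\begin{proof}[Proof of Corollary \ref{branch}]
Put $n_k=\gcd(\ob{0},\ldots,\ob{k-1})/\gcd(\ob{0},\ldots,\ob{k})$. Then $n_k\geq2$ and $\ob{0}=n_1\cdots n_g$. The minimal embedded resolution is determined by the semigroup in the same way as over $\bC$ (see \cite{Campillo}). It has $g$ divisors with $\chi(E^\circ)=-1$, of multiplicities $n_k\ob{k}$, and $g+1$ divisors with $\chi(E^\circ)=1$, of multiplicities $\ob{0},\ldots,\ob{g}$. All the others have $\chi(E^\circ)=0$. With $\omega(N)=N-N'$, condition 1 of Theorem \ref{main} reads
\[\Big(\omega(n_1\ob{1})-\omega(\ob{0})-\omega(\ob{1})\Big)+\sum_{k=2}^g\Big(\omega(n_k\ob{k})-\omega(\ob{k})\Big)=0.\]
We have $\omega(aN)\geq a\,\omega(N)$ for all positive integers $a$ and $N$. Also $n_1\ob{1}=m_1\ob{0}$ with $m_1>n_1\geq2$. So the first bracket is at least $\frac16\omega(n_1\ob{1})$, and the $k$th is at least $\frac12\omega(n_k\ob{k})$. Hence the condition holds exactly when $p$ divides none of the $n_k\ob{k}$, that is, none of $\ob{0},\ldots,\ob{g}$.
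\end{proof}

\begin{proof}[Proof of Corollary \ref{newton}]
Let $R$ be the ring of Witt vectors of $\bK$, and lift $f$ to a series $F$ with the same monomials. Since $f$ is convenient, the dual fan of its polyhedron has a regular projective subdivision that leaves the proper faces of the positive orthant undivided. The associated toric modification is defined over $R$, and on each fibre it is the blow-up of an ideal of finite colength. Weak non-degeneracy says that the strict transform of $f=0$ is transversal to every torus orbit above the origin. So we have an embedded resolution of $f$.

The closure of such an orbit is smooth and proper over $R$. The strict transform of $F=0$ cuts on it a divisor with smooth special fibre, and this divisor is therefore smooth and proper over $R$. It follows that $f_\eta$ is non-degenerate and that the numbers $N_i$ and $\chi(E_i^\circ)$ are the same for $f$ and $f_\eta$. By (\ref{acampo}) and its classical counterpart \cite{ACampo}, we get $\bmu(f)=\mu(f_\eta)=\nu(f)$, an equality predicted by Stevens \cite{Stevens}. Thus $F$ is an equisingular lifting and $M$ has characteristic polynomial $V_f(T)$. Apply Theorem \ref{deformation}(i).
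\end{proof}

\noindent{\bf Question}\\
Let $f$ be an isolated singularity with an embedded resolution. Does $\mu(f)=\bmu(f)$ imply that $\sum_{N_i=N}\chi(E_i^\circ)=0$ for each multiple $N$ of $p$ separately?

\medskip

\noindent We do not know the answer in general. The converse follows from Theorem \ref{main}. The answer is affirmative whenever A'Campo's expression
\[\Big((T-1)^{-1}\prod_i(T^{N_i}-1)^{\chi(E_i^\circ)}\Big)^{(-1)^{n-1}}\in\bC(T)\]
is a polynomial, as it is in Corollaries \ref{branch} and \ref{newton}. In that case condition 1 says that this polynomial has no root of order divisible by $p$, and the sums vanish by descending induction on $N$.

\begin{thebibliography}{99}
\small
\bibitem{ACampo} N. A'Campo, La fonction z\^eta d'une monodromie, Comment. Math. Helv. 50 (1975), 233--248.
\bibitem{AC} E. Artal Bartolo and P. Cassou-Nogu\`es, Milnor number of plane curve singularities in arbitrary characteristic, Ann. Polon. Math.; arXiv:2409.13520.
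\bibitem{Artin} M. Artin, Algebraic approximation of structures over complete local rings, Publ. Math. IH\'ES 36 (1969), 23--58.
\bibitem{Beilinson} A. Beilinson, How to glue perverse sheaves, Lecture Notes in Math. 1289, Springer, 1987, 42--51.
\bibitem{Campillo} A. Campillo, {\em Algebroid curves in positive characteristic}, Lecture Notes in Math. 813, Springer, 1980.
\bibitem{CJS} V. Cossart, U. Jannsen and S. Saito, {\em Desingularization: invariants and strategy}, Lecture Notes in Math. 2270, Springer, 2020.
\bibitem{SGA4} P. Deligne, {\em Cohomologie \'etale} (SGA $4\frac12$), Lecture Notes in Math. 569, Springer, 1977.
\bibitem{GP1} E. R. Garc\'{\i}a Barroso and A. P\l oski, The Milnor number of plane irreducible singularities in positive characteristic, Bull. London Math. Soc. 48 (2016), 94--98.
\bibitem{GP2} E. R. Garc\'{\i}a Barroso and A. P\l oski, On the Milnor formula in arbitrary characteristic, arXiv:1812.06512.
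\bibitem{GN} G.-M. Greuel and H. D. Nguyen, Some remarks on the planar Kouchnirenko's theorem, Rev. Mat. Complut. 25 (2012), 557--579.
\bibitem{SGA5} A. Grothendieck et al., {\em Cohomologie $\ell$-adique et fonctions $L$} (SGA 5), Lecture Notes in Math. 589, Springer, 1977.
\bibitem{SGA7} A. Grothendieck, P. Deligne and N. Katz, {\em Groupes de monodromie en g\'eom\'etrie alg\'ebrique} (SGA 7), Lecture Notes in Math. 288 and 340, Springer, 1972--1973.
\bibitem{HRS} A. Hefez, J. H. O. Rodrigues and R. Salom\~ao, The Milnor number of plane branches with tame semigroups of values, Bull. Braz. Math. Soc. 49 (2018); arXiv:1708.07412.
\bibitem{I1} L. Illusie, Autour du th\'eor\`eme de monodromie locale, Ast\'erisque 223 (1994), 9--57.
\bibitem{I2} L. Illusie, Perversit\'e et variation, Manuscripta Math. 112 (2003), 271--295.
\bibitem{Kouchnirenko} A. G. Kouchnirenko, Poly\`edres de Newton et nombres de Milnor, Invent. Math. 32 (1976), 1--31.
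\bibitem{MW} A. Melle-Hern\'andez and C. T. C. Wall, Pencils of curves on smooth surfaces, Proc. London Math. Soc. 83 (2001), 257--278.
\bibitem{Nicaise} J. Nicaise, Geometric criteria for tame ramification, Math. Z. 273 (2013), 839--868.
\bibitem{Saito} T. Saito, Vanishing cycles and geometry of curves over a discrete valuation ring, Amer. J. Math. 109 (1987), 1043--1085.
\bibitem{Stevens} J. Stevens, Conjectures on stably Newton degenerate singularities, arXiv:1406.0328.
\bibitem{Teissier} B. Teissier, Cycles \'evanescents, sections planes et conditions de Whitney, Ast\'erisque 7--8 (1973), 285--362.
\bibitem{Varchenko} A. N. Varchenko, Zeta-function of monodromy and Newton's diagram, Invent. Math. 37 (1976), 253--262.
\end{thebibliography}

\end{document}
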